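\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{mathtools,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Ab{{\bf A}}
\newcommand\cD{\mathcal D}
\newcommand\Ball{\mathbb B}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ch}{ch}

\title[The Dirichlet Pauli operator in even dimension]{A stretched exponential law\\ for the ground state energy of the\\ Dirichlet Pauli operator in even dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

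\begin{document}

\begin{abstract}
In the plane, the lowest Dirichlet eigenvalue of the Pauli operator with a positive magnetic field decays like $e^{-c/h}$. We show that this law fails in dimension four, and we find the exponent which replaces it. In every even dimension $d$, the eigenvalue is at most $\exp(-ch^{-d/(2d-2)})$ as soon as the field is non-degenerate at one point. For $d=4$ the exponent $2/3$ cannot be improved for a generic smooth field, although constant fields decay at least like $e^{-c/h}$. The proofs combine the local index theorem with a matrix balancing argument.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega$ be a bounded open set with smooth boundary in $\mathbb R^d$, $d=2n$. We identify a magnetic potential $\Ab\in C^\infty(\overline\Omega,\mathbb R^d)$ with a $1$-form and write $B=d\Ab$. Let $\gamma_1,\dots,\gamma_d$ be skew-Hermitian matrices on $S=\mathbb C^{2^n}$ with $\gamma_j\gamma_k+\gamma_k\gamma_j=-2\delta_{jk}$. The Pauli operator is
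\[
P=\sum_{j}(-ih\partial_j-A_j)^2-ih\sum_{j<k}B_{jk}\gamma_j\gamma_k=h^2\cD^2,
\qquad
\cD=\sum_j\gamma_j\Bigl(\partial_j-\frac ihA_j\Bigr).
\]
We denote by $\lambda^D(h,\Ab,\Omega)$ the lowest eigenvalue of its Dirichlet realization, and we ask how fast it tends to zero with $h$.

For $d=2$, Ekholm, Kova\v r\'ik and Portmann~\cite{EKP} bounded $\lambda^D$ from below in terms of the oscillation of a scalar potential. C.~Guillarmou asked whether a positive field could allow a polynomial lower bound. Helffer and Persson Sundqvist showed that it cannot.

\begin{theorem}[\cite{HPS}]\label{thm:plane}
Let $\Omega\subset\mathbb R^2$ be simply connected, let $B>0$, and let $\psi$ solve $\Delta\psi=B$ in $\Omega$, $\psi=0$ on $\partial\Omega$. Then $h\log\lambda^D(h,\Ab,\Omega)\to2\inf\psi$ as $h\to0^+$.
\end{theorem}

Later work treats domains with holes~\cite{HPS2}, fields which change sign~\cite{HKPS}, prefactors~\cite{BLRS}, and the number of exponentially small eigenvalues on Riemann surfaces~\cite{HSV}. It all relies on the fact that conjugation by $e^{\psi/h}$ removes the field from the Cauchy--Riemann operator.

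In dimension $2n$, the natural substitute for $B>0$ is that $B^{\wedge n}$ does not vanish. If such a field is constant, then $\cD$ has a Gaussian zero mode, and cutting it off gives $\lambda^D\le e^{-c/h}$. A general field has no scalar potential. The estimates of Ma and Marinescu~\cite{MM} for zero modes on symplectic manifolds give decay of order $\exp(-ch^{-1/2})$, and we know of no better general result. It turns out that neither $1$ nor $1/2$ is the right exponent.

\begin{theorem}\label{thm:upper}
Let $d=2n\ge4$, and assume that $B^{\wedge n}$ does not vanish identically in $\Omega$. Then there is $c>0$ such that, for $h$ small enough,
\begin{equation}\label{eq:upper}
\lambda^D(h,\Ab,\Omega)\le\exp\bigl(-c\,h^{-d/(2d-2)}\bigr).
\end{equation}
\end{theorem}

So Guillarmou's question has a negative answer in all even dimensions. The exponent $d/(2d-2)$ equals $1$ only in the plane. Our main result says that in dimension four it describes what really happens.

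\begin{theorem}\label{thm:lower}
Let $d=4$. There is a dense set of potentials $\Ab\in C^\infty(\overline\Omega,\mathbb R^4)$ for each of which, with some constant $C$,
\begin{equation}\label{eq:lower}
\lambda^D(h,\Ab,\Omega)\ge\exp\bigl(-C\,h^{-2/3}|\log h|^{32}\bigr)
\end{equation}
whenever $1/h$ is a sufficiently large integer.
\end{theorem}

\begin{corollary}\label{cor}
Let $d=4$. For a dense set of potentials,
\[
\lim_{h\to0^+,\ 1/h\in\mathbb N}\ \frac{\log|\log\lambda^D(h,\Ab,\Omega)|}{|\log h|}=\frac23 .
\]
For all potentials in a dense $G_\delta$ subset of $C^\infty(\overline\Omega,\mathbb R^4)$, the lower limit of this quotient as $h\to0^+$ is $2/3$.
\end{corollary}

In particular, the exponential decay found for a constant non-degenerate field is destroyed by arbitrarily small smooth perturbations.

The exponent has a simple origin. The field produces an index density of size $h^{-n}$. Conjugating the Dirac operator by $e^\varphi$ adds a divergence to this density. If $|\nabla\varphi|\sim M$, the new term has size $M^{d-1}$, so the two balance when $M\sim h^{-d/(2d-2)}$.

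After some preliminaries, we show in Section~\ref{sec:osc} that a weight which makes the Dirac operator well invertible cannot oscillate much more than this. In Section~\ref{sec:upper} the same mechanism proves Theorem~\ref{thm:upper}. In Section~\ref{sec:weights} we show that such a weight exists unless a tiny change of $\Ab$ creates a zero mode. Section~\ref{sec:generic} excludes the second possibility and completes the proofs.

A few comments are in order.

\begin{remark}
Several tools come from elsewhere. The variation of a Dirac determinant under conjugation is the chiral anomaly, see~\cite{BF}, and Berman~\cite{Be} related anomaly formulas to the exponentially small eigenvalues of Dolbeault Laplacians. Sj\"ostrand~\cite{Sj} used small multiplicative perturbations to lift small singular values. The finite-dimensional models for Section~\ref{sec:weights} are the max-balancing of matrices~\cite{SS} and Rump's comparison between the Perron root of $(|t_{ij}|)$ and the spectral radii of the products of $(t_{ij})$ with diagonal unitary matrices~\cite{Ru}. Slow decay caused by a lack of analyticity was found by Christ~\cite{Ch} for Szeg\H o kernels. That phenomenon is a different one, since in his holomorphic setting there are still zero modes localized at the rate $e^{-c/h}$.
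\end{remark}

\begin{remark}
We prove the lower bound only for $d=4$. The proof uses that $\omega\mapsto\sum\omega_j\gamma_ju$ maps $\mathbb R^d$ onto a half-spin space, which is false for $d\ge6$. We also do not determine the constant in the exponent. Scaling suggests that for generic fields it involves the solution of $\Div(|\nabla\psi|^{d-2}\nabla\psi)=c_d|B^{\wedge n}|$, $\psi|_{\partial\Omega}=0$, as in Theorem~\ref{thm:plane}. This is only a conjecture.
\end{remark}

\section{Preliminaries}\label{sec:prel}

We place $\overline\Omega$ inside a fundamental cube of a flat torus $X$ and extend $\Ab$ smoothly to $X$. Spinors on $X$ are taken antiperiodic in $x_1$. We write $\gamma(\xi)=\sum\xi_j\gamma_j$, and $|x-y|$ is the distance on $X$. The operator $\cD$ exchanges the half-spin spaces $S^\pm$. Its component from $S^+$ to $S^-$ is denoted by $D$ or $D[\Ab]$. The free operator $Q=D[0]$ is invertible on $X$.

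For a real function $\phi$ we put
\[
D_\phi=e^{\phi}De^{-\phi}=D-\gamma(d\phi),\qquad
\cD_\phi=\begin{pmatrix}0&D_\phi^*\\ D_\phi&0\end{pmatrix}.
\]
The supertrace $\Str$ is the trace over $S^+$ minus the trace over $S^-$.

We also use conformal metrics $g=\tilde\rho^{-2}dx^2$ on $X$, with volume element $dV$, total volume $V$ and Laplacian $\Delta\le0$. The Dirac operator of $g$ is unitarily equivalent to $\tilde\rho^{1/2}\cD\tilde\rho^{1/2}$ on $L^2(dx)$, and the equivalence commutes with multiplication by functions. The next two lemmas concern the Dirac operator of $g$.

\begin{lemma}\label{lem:convex}
Let $\phi,\varphi$ be smooth and real, let $D$ be invertible, and assume that $\|D_\varphi^{-1}\|\le\Lambda$. If $\sigma_1\le\sigma_2\le\cdots$ are the singular values of $D_\phi$, then for $s>0$
\[
\Str\bigl((\varphi-\phi)e^{-s\cD_\phi^2}\bigr)\le\sum_je^{-s\sigma_j^2}\log(\Lambda\sigma_j).
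\]
\end{lemma}

\begin{proof}
Let $\chi=\varphi-\phi$, and let $D_\phi u_j=\sigma_jv_j$ with orthonormal bases $(u_j)$, $(v_j)$. The entire function
\[
f(z)=\det\bigl(\langle e^{z\chi}D_\phi^{-1}e^{-z\chi}v_j,u_i\rangle\bigr)_{i,j\le m}
\]
is bounded in the strip $0\le\operatorname{Re}z\le1$. Its modulus is at most $f(0)=(\sigma_1\cdots\sigma_m)^{-1}$ on the left edge and at most $\Lambda^m$ on the right edge. The three lines theorem gives
\[
\sum_{j\le m}\bigl(\langle\chi u_j,u_j\rangle-\langle\chi v_j,v_j\rangle\bigr)=\frac{f'(0)}{f(0)}\le\sum_{j\le m}\log(\Lambda\sigma_j).
\]
Since $e^{-s\sigma_j^2}$ decreases with $j$, Abel summation finishes the proof.
\end{proof}

We say that $(g,h^{-1}B,\phi)$ has \emph{bounded geometry} if the injectivity radius is bounded below, and if the curvature of $g$, $h^{-1}B$ and $d\phi$ are bounded together with their covariant derivatives up to a sufficiently high order $k_0=k_0(d)$. Constants then depend on these bounds only. The diagonal expansions of $e^{-s\cD_\phi^2}$ and $\cD_\phi e^{-s\cD_\phi^2}$ in the powers $s^{j-n}$, $j\ge0$, hold with uniform remainders, see~\cite[Chapter~2]{BGV}. In particular $\Tr e^{-s\cD_\phi^2}\le Cs^{-n}V$ for $s\le1$.

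Moreover, if a function $\chi$ has oscillation at most $\omega$ on every unit ball, a partition of unity gives a smooth $\chi_1$ with
\begin{equation}\label{eq:smooth}
|\chi-\chi_1|\le C\omega,\qquad|\nabla^j\chi_1|\le C\omega\quad(1\le j\le k_0).
\end{equation}

We label $S^\pm$ so that the local index theorem holds with the form $\ch=\frac1{n!}(B/2\pi h)^{\wedge n}$. In the next lemma it is essential that the error does not depend on the size of $\chi$.

\begin{lemma}\label{lem:index}
Assume $n\ge2$ and bounded geometry. If $\chi$ is continuous and has oscillation at most $\omega$ on every unit ball, then for $0<s\le1$
\[
\Str\bigl(\chi e^{-s\cD_\phi^2}\bigr)=\int_X\chi\ch-\frac{s^{1-n}}{(2\pi)^n}\int_X\chi\,\Delta\phi\,dV+\mathcal O\bigl(s^{2-n}\omega V\bigr).
\]
\end{lemma}

\begin{proof}
On the diagonal, the supertrace of the heat kernel is $\sum_{j\le n}s^{j-n}a_j+\mathcal O(s)$, with bounded $a_j$ and $a_0=0$. On $S^\pm$ we have
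\[
\cD_\phi^2=\cD^2\pm\sum_j[\gamma(d\phi),\gamma_j]\nabla_j\pm\Delta\phi+|d\phi|^2 .
\]
Absorb the first order term into the connection. The remaining potential is the sum of $\pm\Delta\phi$, a scalar which is the same on $S^+$ and $S^-$, and the magnetic term, which is traceless on each of $S^\pm$. Hence $a_1=-(2\pi)^{-n}\Delta\phi$. This proves the lemma for $\chi-\chi_1$, so we may replace $\chi$ by $\chi_1$.

The supertrace vanishes on supercommutators. Therefore
\[
\frac d{ds}\Str\bigl(\chi_1e^{-s\cD_\phi^2}\bigr)=\frac12\Str\bigl(\gamma(d\chi_1)\cD_\phi e^{-s\cD_\phi^2}\bigr)=\sum_{j<n}\beta_js^{j-n}+\mathcal O(\omega V),
\]
with $\beta_j=\mathcal O(\omega V)$. Integrating, and comparing with the first expansion as $s\to0$, we get
\[
\Str\bigl(\chi_1e^{-s\cD_\phi^2}\bigr)=s^{1-n}\int\chi_1a_1\,dV+\int\chi_1a_n\,dV+\mathcal O(s^{2-n}\omega V).
\]

It remains to study $a_n$. We have $\cD_\phi=\cD+E$, where $E$ is an odd Hermitian endomorphism. For any such $E$, the coefficient $a_n(E)$ is a universal polynomial in $E$, the curvatures and their derivatives. Its integral is the index, which does not depend on $E$. The linearization of $a_n$ at $tE$ is thus a differential operator $\mathcal L_t$ with bounded coefficients and $\mathcal L_t^*1=0$. It follows from~\eqref{eq:smooth} that $\mathcal L_t^*\chi_1=\mathcal O(\omega)$, and so
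\[
\int\chi_1\bigl(a_n(E)-a_n(0)\bigr)\,dV=\int_0^1\!\!\int\langle\mathcal L_t^*\chi_1,E\rangle\,dV\,dt=\mathcal O(\omega V).
\]
By the local index theorem~\cite[Theorem~4.1]{BGV}, $a_n(0)\,dV$ is the top degree part of $\widehat A(g)\wedge e^{B/2\pi h}$. The Pontryagin forms of a conformally flat metric vanish~\cite{Av}, so $a_n(0)\,dV=\ch$.
\end{proof}

Finally we record two interior elliptic estimates for the flat metric and $d=4$. With suprema taken over the ball $\Ball(x,r)$, and $|x'-x|\le r/2$,
\begin{align}
|u(x)|&\le C\bigl(r^{-2}\|u\|_{L^2(\Ball(x,r))}+r\sup|Qu|\bigr),\label{eq:E1}\\
|u(x')-u(x)|&\le C\bigl(|x'-x|/r\bigr)^{1/2}\bigl(\sup|u|+r\sup|Qu|\bigr).\label{eq:E2}
\end{align}
They also hold with $Q^*$ in place of $Q$, and with $D$ or $D^*$ if $r\le h$.

\section{The oscillation of a weight}\label{sec:osc}

As in~\cite{EKP}, the lower bound will come from the oscillation of a weight. Here the weight solves no equation. All we shall know is that it makes $D$ well invertible.

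\begin{proposition}\label{prop:osc}
Let $d=4$, $\|\Ab\|_{C^{k_0+1}(X)}\le C_0$ and $L\ge|\log h|$, with $h$ small. Assume that $D$ is invertible on the flat torus, and that a real function $\varphi$ satisfies
\[
|\nabla\varphi|\le e^L,\qquad\|e^{\varphi}D^{-1}e^{-\varphi}\|\le e^L .
\]
Then $\osc_X\varphi\le CL^8h^{-2/3}$, where $C$ depends only on $C_0$ and $X$.
\end{proposition}

\begin{proof}
After mollifying at the scale $e^{-L}$, which costs a factor $e^2$ in the second bound, we may assume that $\varphi$ is smooth. We also assume that it vanishes somewhere. We fix $\Theta\ge1$ at the end, and no constant depends on it.

\subsubsection*{A metric adapted to $\varphi$}
Let $\zeta$ be a smooth probability density supported in the unit ball, and $\zeta_r=r^{-4}\zeta(\cdot/r)$. Put $\theta_r=\zeta_{r/2}*\zeta_{r/4}*\cdots$ and $\varphi_r=\varphi*\theta_r$. Then $\theta_r=r^{-4}\theta_1(\cdot/r)$ is smooth and supported in $\Ball(0,r)$, and $\varphi_r=\varphi_{r/2}*\zeta_{r/2}$.

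We consider the radii $r=2^{-j}h^{1/2}$, $j\ge0$, and call $(y,r)$ \emph{active} if $r|\nabla\varphi_r(y)|>\Theta$. This forces $r\ge e^{-L}$. The function
\[
\rho(x)=\min\Bigl\{h^{1/2},\ \inf_{(y,r)\text{ active}}\bigl(r+|x-y|\bigr)\Bigr\}
\]
is $1$-Lipschitz, and $e^{-L}\le\rho\le h^{1/2}$. A Whitney partition of unity gives a smooth $\tilde\rho\asymp\rho$ with $|\partial^\alpha\tilde\rho|\le C_\alpha\rho^{1-|\alpha|}$. We take $g=\tilde\rho^{-2}dx^2$. Then $(g,h^{-1}B,0)$ has bounded geometry, $V\asymp\int\rho^{-4}dx$, and the Dirac operator of $g$ satisfies $\|D_\varphi^{-1}\|\le Ce^{2L}$.

No pair $(y,r)$ with $r\le\rho(x)/8$ and $|y-x|\le\rho(x)/2$ is active. For such $r$ we therefore have $|\varphi_r-\varphi_{r/2}|\le\Theta$ on $\Ball(x,\rho(x)/8)$, and for the largest such $r$ the oscillation of $\varphi_r$ on this ball is at most $C\Theta$. Also $|\varphi-\varphi_r|\le1$ once $r\le e^{-L}$. Summing over $\mathcal O(L)$ scales, we see that $\varphi$ has oscillation at most $CL\Theta$ on unit balls of $g$.

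Let $\varphi_1$ be the smoothing~\eqref{eq:smooth} of $\varphi$. Its Euclidean gradient is at most $CL\Theta/\rho$. Hence
\begin{equation}\label{eq:trudinger}
\osc\varphi\le CL\Theta\Bigl(1+\sup_x\int_X\frac{dy}{\rho(y)|x-y|^3}\Bigr)\le CL\Theta\,L^{3/4}V^{1/4}.
\end{equation}
In the last step we used $\rho\ge e^{-L}$ for $|x-y|\le e^{-L}$, and H\"older's inequality elsewhere. We have to bound $V$.

\subsubsection*{Counting active balls}
Go through the radii in increasing order. At each radius $r$, select active pairs $(y,r)$ one by one as long as possible, requiring that $y$ is at distance more than $10r$ from all centres already selected. We obtain pairs $(y_i,r_i)$, $1\le i\le\nu$, and the balls $\Ball(y_i,r_i)$ are disjoint. For each active $(y,r)$ there is an $i$ with $r_i\le r$ and $|y-y_i|\le10r$, so that $r_i+|x-y_i|\le11(r+|x-y|)$ for all $x$. Thus
\begin{equation}\label{eq:count}
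V\le Ch^{-2}+C\sum_i\int_X\frac{dx}{(r_i+|x-y_i|)^4}\le Ch^{-2}+C\nu L .
\end{equation}
Moreover $r_i/2\le\rho\le2r_i$ on $\Ball(y_i,r_i)$. Indeed, an active pair with $r+|x-y|<r_i/2$, for some $x$ in this ball, would give a centre selected before $y_i$ at distance less than $6r_i$ from $y_i$.

\subsubsection*{A smooth test weight}
Fix $k$ with $2k\ge k_0+3$ and put
\[
\phi=(L\Theta)^{-1}(1-\Delta)^{-k}\varphi .
\]
The operator $(1-\Delta)^{-1}$ is a contraction on $L^\infty$, and $\Delta\varphi_1=\mathcal O(L\Theta)$. Hence $(1-\Delta)^{-j}\varphi=\varphi_1+\mathcal O(L\Theta)$ for $0\le j\le k$. It follows that $\Delta^j\phi$ is bounded for $1\le j\le k$, and that $\phi$ has bounded oscillation on unit balls. By elliptic regularity, $(g,h^{-1}B,\phi)$ has bounded geometry.

Let $\mathcal E=\langle\varphi,-\Delta(1-\Delta)^{-k}\varphi\rangle$. We have $(1+t)^k/t=t^{-1}+\sum_{j<k}(1+t)^j$. So for every vector field $Z$, the Cauchy--Schwarz inequality gives
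\[
|\langle\varphi,\Div Z\rangle|^2\le C\,\mathcal E\,\|Z\|_{H^k(g)}^2 .
\]
Take $Z=\tilde\rho^4\sum_ir_i\theta_{r_i}(y_i-\cdot)\,e_i$, where $e_i$ is the Euclidean unit vector in the direction of $\nabla\varphi_{r_i}(y_i)$. Then $\|Z\|^2_{H^k(g)}\le C\nu$, and $|\langle\varphi,\Div Z\rangle|=\sum_ir_i|\nabla\varphi_{r_i}(y_i)|\ge\nu\Theta$. Therefore $\mathcal E\ge c\nu\Theta^2$, and
\[
-\int(\varphi-\phi)\Delta\phi\,dV\ge\frac{c\nu\Theta}{L}-CV .
\]

\subsubsection*{Conclusion}
We apply Lemma~\ref{lem:convex}, and Lemma~\ref{lem:index} with $\chi=\varphi-\phi$ and $\omega=CL\Theta$. Since $|\chi|\le2\osc\varphi$, we obtain
\[
\frac{\nu\Theta}{sL}\le C\Bigl(\frac{(L+|\log s|)V}{s^2}+L\Theta V+h^{-2}\osc\varphi\Bigr).
\]
By~\eqref{eq:count}, either $V\le Ch^{-2}$ or $\nu\ge cV/L$. Choose $s=\kappa L^{-3}$ and $\Theta=\kappa^{-2}L^6$. In the second case, the left side is at least $c\kappa^{-1}L\Theta V$. If $\kappa$ is a small enough constant, it absorbs the first two terms on the right, and $L\Theta V\le Ch^{-2}\osc\varphi$. With~\eqref{eq:trudinger} this gives $V^{3/4}\le Ch^{-2}L^{3/4}$. In both cases $V^{1/4}\le CL^{1/4}h^{-2/3}$, and~\eqref{eq:trudinger} completes the proof.
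\end{proof}

\section{Upper bounds in even dimension}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
After reversing the orientation if necessary, which exchanges $S^+$ and $S^-$, we can choose $0\le\theta\in C_0^\infty(\Omega)$ with $\int\theta B^{\wedge n}>0$. Put
\[
M=\epsilon h^{-n/(2n-1)},\qquad\text{so that}\qquad M^{d-1}=\epsilon^{d-1}h^{-n}.
\]
Here $\epsilon>0$ is a small constant. For small $h$ we have $M\ge h^{-1/2}$.

For $0\le t\le1$, let $T_t$ be the flat operator $D_{-tM\theta}$ with domain $H_0^1(\Omega,S^+)$. It is closed. We may assume that it is injective, since otherwise $\lambda^D=0$. The operators $T_t^*T_t$ form an analytic family with compact resolvent. So we can write $T_tu_j=\sigma_jv_j$, with $\sigma_j(t)>0$ analytic, $(u_j)$ an orthonormal basis and $(v_j)$ an orthonormal system. Since $\dot T_t=-M[\theta,T_t]$, the Feynman--Hellmann formula reads
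\[
\dot\sigma_j/\sigma_j=M\bigl(\langle\theta u_j,u_j\rangle-\langle\theta v_j,v_j\rangle\bigr).
\]
Consider the non-negative function
\[
\mathcal G(t)=\sum_j\int_{\sigma_j(t)/M}^\infty e^{-r^2}\,\frac{dr}r .
\]
It can be differentiated term by term. Completing $(v_j)$ by a basis of $\ker T_t^*$, and using $\theta\ge0$, we find
\begin{equation}\label{eq:Gprime}
-\mathcal G'(t)\ge M\Bigl(\Tr\theta^{1/2}e^{-T_t^*T_t/M^2}\theta^{1/2}-\Tr\theta^{1/2}e^{-T_tT_t^*/M^2}\theta^{1/2}\Bigr).
\end{equation}

The right side does not feel the boundary. Indeed, $\bigl(\begin{smallmatrix}0&T_t^*\\T_t&0\end{smallmatrix}\bigr)$ is a self-adjoint extension of $\cD_{-tM\theta}$ on $C_0^\infty(\Omega,S)$. By finite propagation speed, its unitary group agrees with the one on $X$, for a fixed time, on data supported near $\supp\theta$. Write the Gaussian, and its products with powers, as Fourier integrals and use interior elliptic estimates, as in~\cite{CGT}. This shows that the heat kernels at time $M^{-2}$ differ by $\mathcal O(e^{-cM^2})$ on $\supp\theta$.

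For $g=M^2dx^2$, the triple $(g,h^{-1}B,-tM\theta)$ has bounded geometry, uniformly in $\epsilon$, $h$ and $t$. We use Lemma~\ref{lem:index} with $s=1$, $\chi=\theta$, $\omega=C/M$ and $V=CM^d$. After an integration by parts, the term with $\Delta\phi$ is also $\mathcal O(\omega V)$. So~\eqref{eq:Gprime} gives $-\mathcal G'(t)\ge M(ch^{-n}-CM^{d-1})$, and for $\epsilon$ small
\begin{equation}\label{eq:Glower}
\mathcal G(0)\ge\tfrac c2Mh^{-n}.
\end{equation}

Let $N(\sigma)$ be the number of singular values of $T_0$ below $\sigma$, and let $\sigma_{\min}$ be the smallest one. The diamagnetic inequality gives $\Tr e^{-sT_0^*T_0}\le Cs^{-n}e^{Cs/h}$. Hence $N(\sigma)\le C\sigma^d$ for $\sigma\ge h^{-1/2}$, and
\[
\mathcal G(0)=\int_0^\infty N(Mr)e^{-r^2}\frac{dr}r\le CM^d+Ch^{-n}\log^+\frac{h^{-1/2}}{\sigma_{\min}} .
\]
For $\epsilon$ small, $CM^d=C\epsilon^{d-1}Mh^{-n}$ is less than half of the right side of~\eqref{eq:Glower}. We conclude that $\sigma_{\min}\le h^{-1/2}e^{-c'M}$. Since $\lambda^D\le h^2\sigma_{\min}^2$, this proves~\eqref{eq:upper}.
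\end{proof}

\section{Existence of a weight in dimension four}\label{sec:weights}

From now on $d=4$ and the metric is flat.

\subsection{Propagation of smallness}
We need a three balls inequality for the envelope of a family of approximate solutions. The constant must not depend on the size of the family.

\begin{lemma}\label{lem:UC}
For each $c_0\in(0,1)$ there is $C_1$ with the following property. Let $N\ge2$, let $v_i\colon\mathbb R^4\to S^-$ be finitely many smooth functions, and put $q=\max_i|v_i|$. Assume that $|y_0|\le N$, $q(y_0)=1$ and, for all $y$ and $i$,
\[
q(y)\le e^{|y-y_0|},\qquad|Q^*v_i(y)|\le N^{-C_1}\sup_zq(z)e^{-C_1N|y-z|}.
\]
Then $\sup_{|y|\le c_0}q(y)\ge N^{-C_1N}$.
\end{lemma}

\begin{proof}
For $\alpha\in\frac12+\mathbb Z$ and $v\in C_0^\infty(\mathbb R^4\setminus\{0\})$ we have the classical Carleman inequality (compare~\cite{Je})
\begin{equation}\label{eq:carleman}
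\bigl\||y|^{-\alpha}v\bigr\|_2\le2\bigl\||y|^{1-\alpha}Q^*v\bigr\|_2 .
\end{equation}
Indeed, with $t=\log|y|$ one has $|y||Q^*v|=|(\partial_t-\Gamma)v|$, where $\Gamma$ is self-adjoint on the sphere and has integer spectrum. For $\tilde v=e^{(2-\alpha)t}v$, the inequality becomes $\|\tilde v\|\le2\|(\partial_t+\alpha-2-\Gamma)\tilde v\|$.

Take $\alpha\in[C_2N,C_2N+1]$, with $C_2$ large. Let $Z(y)=\max(|y|,c_0/4)^{-\alpha}$ for $|y|\le4N$, and $Z(y)=(4N)^{-\alpha}e^{4N-|y|}$ otherwise. Then $m=\sup Zq$ is finite, and $m\ge N^{-\alpha}$. If $C_1$ is large compared with $C_2/c_0$, the function $\log Z$ is $C_1N$-Lipschitz, so that $Z|Q^*v_i|\le N^{-C_1}m$. Outside the shell $c_0\le|y|\le2N$,
\[
Zq\le b:=\max\Bigl\{(4/c_0)^\alpha\sup_{|y|\le c_0}q,\ (2N)^{-\alpha}e^{5N}\Bigr\}.
\]
Let $\chi$ be a cut-off with bounded gradient, equal to $1$ for $c_0/2\le|y|\le3N$ and supported in $c_0/4\le|y|\le4N$. By~\eqref{eq:carleman}, $\|Z\chi v_i\|_2\le CN^3(N^{-C_1}m+b)$. At points of the shell we use~\eqref{eq:E1} with $r=c_0/2\alpha$. Taking the maximum over $i$, we get
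\[
m\le CC_2^2N^5(N^{-C_1}m+b).
\]
For $C_1$ large this gives $N^{-\alpha}\le2CC_2^2N^5b$. If $C_2$ was chosen large enough, the second entry in $b$ is too small to satisfy this inequality. So the first one satisfies it, and the claim follows.
\end{proof}

\subsection{A weight or a zero mode}
Let $\tau$ be a large parameter, and put
\[
R=\exp(\log^3\tau),\qquad L=\log^4\tau .
\]
Choose $\eta\in[R^{-41}/2,R^{-41}]$ such that the period of $X$ is $\eta$ times a power of $2$, and let $\Lambda\subset X$ be the lattice of spacing $\eta$. Fix $0\le\beta\in C_0^\infty(\Ball(0,1/2))$ with integral $1$, and put $\beta_y=\beta((\cdot-y)/\eta)$. We perturb $\Ab$ by the potentials
\begin{equation}\label{eq:bumps}
{\bf a}=\sum_{y\in\Lambda}a_y\beta_y,\qquad a_y\in\mathbb R^4 .
\end{equation}

\begin{proposition}\label{prop:weight}
Let $\|\Ab\|_{C^{k_0+1}(X)}\le C_0$, let $\tau$ be large in terms of $C_0$, and let $\tau\le1/h\le\tau^2$. Assume that
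\begin{enumerate}[i),leftmargin=*]
\item $D=D[\Ab]$ is invertible and $\|D^{-1}\|\le\exp(\tau^{14})$;
\item $D[\Ab+{\bf a}]$ is injective for all ${\bf a}$ as in~\eqref{eq:bumps} with $\max|a_y|\le e^{-L}$.
\end{enumerate}
Then there is an $R$-Lipschitz function $\varphi$ with $\|e^\varphi D^{-1}e^{-\varphi}\|\le e^{2L}$.
\end{proposition}

\begin{proof}
We first choose the best weight for a regularized Green function. If it is not good enough, there is a cycle of points along which the Green function is very large. Scatterers placed on this cycle will create a zero mode.

\subsubsection*{The regularized Green function}
Let $\Psi$ be a real even Schwartz function with $\Psi(0)=1$ and $\supp\widehat\Psi\subset[-1,1]$. Put $G=D^{-1}$, $K=\Psi(\cD/R)$ and $T=GK=KG$. The function $(1-\Psi(\sigma))/\sigma$ is bounded, and its Fourier transform is integrable and supported in $[-1,1]$. By finite propagation speed, the kernels of $K$ and $G-T$ are supported in $|x-y|\le1/R$, and $\|G-T\|\le C/R$.

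Elliptic estimates at the scale $1/R$ show that $K$ and $T$ have smooth kernels, with
\[
|K(x,y)|\le CR^4,\qquad|T(x,y)|\le CR^4(1+\|G\|).
\]
We also have $DT=K$ and $D^*T^*=K$ on the appropriate half-spin spaces. Finally, by~\eqref{eq:E1},
\begin{equation}\label{eq:local}
|(G-T)f(x)|\le C\sup_{\Ball(x,2/R)}|f| .
\end{equation}

\subsubsection*{The best weight}
Let $Y\subset\Lambda$ be a sublattice with spacing between $c_*/2R$ and $c_*/R$, where $c_*$ is a small constant. Define
\[
\mu=\min_W\ \max_{x,y\in Y}\ |T(x,y)|\,\frac{W(y)}{W(x)},
\]
where $W$ runs over the positive functions on $Y$ for which $\log W$ is $R$-Lipschitz. Take a minimizer, extend $\varphi=-\log W$ to an $R$-Lipschitz function on $X$, and put $W=e^{-\varphi}$ everywhere.

Let $\mu'$ be the maximum of $|T(x,y)|W(y)/W(x)$ over $X\times X$. Using~\eqref{eq:E2} in each variable, with $r=1/R$, we get $\mu'\le C\mu+Cc_*^{1/2}(\mu'+R^3)$. For $c_*$ small this gives $\mu'\le C(\mu+R^3)$. Since $W$ varies by a bounded factor on balls of radius $1/R$, it follows that
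\begin{equation}\label{eq:weighted}
\|e^\varphi Ge^{-\varphi}\|\le C(\mu+R^3).
\end{equation}
So we are done if $\mu\le e^{3L/2}$. From now on we assume that $\mu>e^{3L/2}$, and we look for a contradiction. We then have
\begin{equation}\label{eq:Tbound}
|T(x,y)|\le C\mu\,W(x)/W(y)\qquad(x,y\in X).
\end{equation}
Comparison with $W=1$ shows that $\log\mu\le2\tau^{14}$. So~\eqref{eq:weighted} and Proposition~\ref{prop:osc} give the crude bound
\begin{equation}\label{eq:crude}
\osc\varphi\le\tau^{C}.
\end{equation}

\subsubsection*{A cycle with jumps}
For points of $Y$, draw a \emph{step} $y\to x$ if $|T(x,y)|W(y)=\mu W(x)$, and a \emph{jump} $x\to y$ if $W(y)=W(x)e^{-R|x-y|}$. Jumps of length zero are allowed, and two consecutive jumps form a jump.

Some directed cycle contains a step. Otherwise, the maximal number $k(x)$ of steps on a path ending at $x$ would be finite. For small $\epsilon>0$ the weight $We^{\epsilon k}$ would then be admissible and would lower $\mu$. Hence there are points $x_i,y_i\in Y$, $i\in\mathbb Z/J\mathbb Z$, with steps $y_i\to x_i$ and jumps $x_i\to y_{i+1}$. We may take the $y_i$ distinct, so that $J\le CR^4$.

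Choose unit spinors $\xi_i,\xi_i'$ with $|\langle T(x_i,y_i)\xi_i,\xi_i'\rangle|=|T(x_i,y_i)|$, and put
\[
u_i=\frac{W(y_i)}\mu\,T(\cdot,y_i)\xi_i,\qquad v_i=\frac1{\mu W(x_i)}\,T(x_i,\cdot)^*\xi'_i .
\]
Let $p=\max_i|u_i|$ and $q=\max_i|v_i|$. By~\eqref{eq:Tbound} and the definition of a step,
\begin{equation}\label{eq:pq}
p\le CW,\qquad q\le C/W,\qquad|u_i(x_i)|=W(x_i),\qquad|v_i(y_i)|=1/W(y_i).
\end{equation}
The function $Du_i$ is supported in $\Ball(y_i,1/R)$, and its modulus is at most $CR^4W(y_i)/\mu$. Here $W(y_i)\le p(x_{i-1})e^{-R|x_{i-1}-y_i|}$. In the same way, $D^*v_i$ is supported in $\Ball(x_i,1/R)$ and is controlled by $1/W(x_i)\le q(y_{i+1})e^{-R|x_i-y_{i+1}|}$. Moving the magnetic potential to the right side, we find
\begin{equation}\label{eq:approx}
|Qu_i(x)|\le\frac Ch\sup_zp(z)e^{-R|x-z|},\qquad|Q^*v_i(y)|\le\frac Ch\sup_zq(z)e^{-R|y-z|}.
\end{equation}

\subsubsection*{Removing the jumps}
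For $0\le r\le R$ consider the non-increasing function
\[
E(r)=\log\max_{x,y\in X}p(x)q(y)e^{-r|x-y|}.
\]
The pair $(x_i,y_{i+1})$ shows that $E(R)\ge0$. By~\eqref{eq:crude} and~\eqref{eq:pq}, $E(0)\le N_0:=\tau^{C}$. We claim that
\begin{equation}\label{eq:claim}
E(r_1)\le C\log\tau\qquad\text{for some }r_1\in[1/h,\exp(C\log^2\tau)].
\end{equation}

Let $\tau^{C_3}\le r\le R^{1/2}$, with $C_3$ a large constant. Let the maximum in $E(r)$ be attained at $(x_0,y_0)$, and put $N=\max(2,r|x_0-y_0|)$. Using the same pair for $E(r/2)$, we get
\begin{equation}\label{eq:N}
N\le2+2\bigl(E(r/2)-E(r)\bigr)\le2+2N_0 .
\end{equation}
By maximality, $p(x)\le p(x_0)e^{r|x-x_0|}$ and $q(y)\le q(y_0)e^{r|y-y_0|}$ for all $x$ and $y$.

Apply~\eqref{eq:E2} and~\eqref{eq:approx} on $\Ball(x_0,1/r)$ to a function $u_i$ with $|u_i(x_0)|=p(x_0)$. This gives $p\ge p(x_0)/2$ on $\Ball(x_0,c_0/r)$, for an absolute constant $c_0$. Next lift the $v_i/q(y_0)$ to $\mathbb R^4$, put the origin at $x_0$ and dilate by the factor $r$. By~\eqref{eq:approx}, \eqref{eq:N} and the range of $r$, the assumptions of Lemma~\ref{lem:UC} hold. So $q\ge N^{-C_1N}q(y_0)$ at some point of the same ball. Since $pq\le C$ everywhere, we obtain $E(r)\le CN\log N$.

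By~\eqref{eq:N}, it follows that $E(r)\le\ell\,(1+E(r/2)-E(r))$ with $\ell=C\log\tau$. Equivalently,
\[
E(r)-\ell\le\frac\ell{1+\ell}\bigl(E(r/2)-\ell\bigr).
\]
Starting from $\tau^{C_3}$ and doubling $r$ about $(1+\ell)\log N_0$ times, we reach $E(r)\le\ell+1$. This proves~\eqref{eq:claim}.

From~\eqref{eq:claim} and~\eqref{eq:pq} we get
\[
p(x)\le\tau^{C}e^{r_1|x-y_{i+1}|}\,W(y_{i+1})\qquad(x\in X).
\]
At $x=x_i$ the left side is at least $e^{R|x_i-y_{i+1}|}W(y_{i+1})$. Hence $|x_i-y_{i+1}|\le CR^{-1}\log\tau$. We now use~\eqref{eq:E2} and~\eqref{eq:approx} on $\Ball(y_{i+1},1/r_1)$, and find
\[
|u_i(x_i)-u_i(y_{i+1})|\le\tau^{C}(r_1/R)^{1/2}\,W(y_{i+1})\le\tfrac12W(y_{i+1}).
\]
Since $|u_i(x_i)|=W(x_i)\ge W(y_{i+1})$, we have obtained a cycle without jumps:
\begin{equation}\label{eq:cycle}
|u_i(y_{i+1})|\ge\tfrac12W(y_{i+1})\qquad\text{for all }i.
\end{equation}

\subsubsection*{Creating a zero mode}
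Let $U=\sum_jz_ju_j$, where the $z_j$ are independent and uniformly distributed on the unit circle. Conditioning on all phases but $z_{i-1}$, we see from~\eqref{eq:cycle} that $|U(y_i)|<\kappa W(y_i)$ has probability at most $C\kappa$. So we can fix the phases in such a way that
\[
|U(y_i)|\ge\kappa W(y_i)\quad\text{for all }i,\qquad\kappa=cR^{-4}.
\]
Put $f_j=z_jW(y_j)\xi_j$, $f=\sum_j\beta_{y_j}f_j$ and $m=\eta^4\mu$. The number $m$ exceeds any fixed power of $R$, and $(\eta R)^{1/2}\le R^{-20}$.

If $f'$ is continuous and $|f'|\le2|f|$, then~\eqref{eq:local}, \eqref{eq:Tbound} and~\eqref{eq:E2} give
\begin{equation}\label{eq:Gf}
|Gf'|\le CR^4mW,\qquad|Gf'-Gf'(y_j)|\le CR^{-16}mW(y_j)\ \text{ on }\supp\beta_{y_j}.
\end{equation}
Using~\eqref{eq:E2} in the second variable of $T$, we also get $|Gf-mU|\le CR^{-16}mW$.

Let $\mathcal K$ be the closed convex set of continuous spinors $e$ with $|e|\le R^{-9}|f|$. For $e\in\mathcal K$ put $u=G(f+e)$. The first bound in~\eqref{eq:Gf} gives $|Ge|\le CR^{-5}mW$, so that $|u(y_j)|\ge\kappa mW(y_j)/2$.

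The map $\omega\mapsto i\gamma(\omega)u(y_j)$ from $\mathbb R^4$ to $S^-\simeq\mathbb C^2$ is real linear and multiplies lengths by $|u(y_j)|$. It is therefore bijective. So there is a unique $\omega_j\in\mathbb R^4$ with
\[
i\gamma(\omega_j)u(y_j)=f_j,\qquad\text{and}\qquad|\omega_j|\le2/(\kappa m).
\]
Define
\[
\Phi(e)=\sum_j\beta_{y_j}\,i\gamma(\omega_j)\bigl(u-u(y_j)\bigr).
\]
By~\eqref{eq:Gf}, $|\Phi(e)|\le CR^{-12}|f|$. Thus $\Phi$ maps $\mathcal K$ continuously into itself, and its image is equicontinuous by~\eqref{eq:E2}. Schauder's theorem gives a fixed point. For this fixed point,
\[
Du=f+e=\sum_j\beta_{y_j}\,i\gamma(\omega_j)u .
\]
In other words, $D[\Ab+{\bf a}]u=0$ with ${\bf a}=h\sum_j\omega_j\beta_{y_j}$ and $u\ne0$. Since $h|\omega_j|\le CR^{168}/\mu\le e^{-L}$, this contradicts assumption~ii).
\end{proof}

\section{The lower bound for generic fields}\label{sec:generic}

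We first show that the assumptions of Proposition~\ref{prop:weight} can be met for many values of $h$ at once.

\begin{lemma}\label{lem:det}
Let $\|\Ab\|_\infty\le C_0$, and let $\tau$ be large in terms of $C_0$. There are $t\in\mathbb R$ and ${\bf a}$ as in~\eqref{eq:bumps}, with $|t|+\max|a_y|\le e^{-L/2}$, such that $(1+t)\Ab+{\bf a}$ satisfies assumptions {\rm i)} and {\rm ii)} of Proposition~\ref{prop:weight} for every integer $1/h\in[\tau,\tau^2]$.
\end{lemma}

\begin{proof}
The operator $Q^{-1}$ belongs to the Schatten class $\mathfrak S_5$. On this class the regularized determinant $\det_5(1+Z)$ is entire, and it vanishes exactly when $1+Z$ is not invertible. Moreover, see~\cite[Section~XI.9]{DS},
\begin{equation}\label{eq:det}
|{\det}_5(1+Z)|\,\bigl(1+\|(1+Z)^{-1}\|\bigr)\le\exp\bigl(C(1+\|Z\|_5^5)\bigr).
\end{equation}
Write $b=(t,(a_y))$, $\|b\|=|t|+\max|a_y|$ and $\Ab_b=(1+t)\Ab+{\bf a}$, and allow complex values of $b$. The function
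\[
F(b)=\prod_{k\in\mathbb N\cap[\tau,\tau^2]}{\det}_5\bigl(1-ik\gamma(\Ab_b)Q^{-1}\bigr)
\]
is entire. It satisfies $F(-1,0)=1$, and $\log|F|\le C\tau^{12}$ for $\|b\|\le2$.

Put $\delta=e^{-L/2}$, and let $m(r)$ be the maximum of $\log|F(b)|$ over real $b$ with $\|b\|\le r$. In the disk $|t|<2$, the segment $[-\delta/2,\delta/2]$ has harmonic measure at least $c/L$ as seen from $t=-1$. By the two constants theorem, $m(\delta/2)\ge-C\tau^{12}L$. Hence $m(\delta)-m(\delta/2)\le\mathcal M:=\lceil\tau^{13}\rceil$.

With $\delta'=\delta/2\mathcal M$, there is therefore an $r\in[\delta/2,\delta-\delta']$ such that $m(r+\delta')\le m(r)+1$. Let $b_0$ be a point where the maximum $m(r)$ is attained. Each factor of $F(b_0)$ has modulus at least $e^{-\mathcal M}$, so~\eqref{eq:det} gives~i) for $\Ab_{b_0}$.

Now let $b$ be real, with $\|b\|=\delta'$. The function $z\mapsto F(b_0+zb)/F(b_0)$ is bounded by $e$ on $[-1,1]$, and by $e^{\mathcal M}$ on the unit disk. The two constants theorem in each half disk bounds it by $e^2$ for $|z|\le c/\mathcal M$. It equals $1$ at the origin, so by Cauchy's estimate it has no zero for $|z|\le c'/\mathcal M$. Since $c'\delta'/\mathcal M\ge e^{-L}$, this gives~ii).
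\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\Ab_0$ be any smooth potential, extended to $X$. Take $\tau_1$ large and $\tau_{j+1}=\tau_j^2$. The corresponding parameters satisfy $L_{j+1}=16L_j$. Define $\Ab_j$ by applying Lemma~\ref{lem:det} to $\Ab_{j-1}$ with $\tau=\tau_j$. For every $k$,
\[
\|\Ab_j-\Ab_{j-1}\|_{C^k}\le e^{-L_j/2}\bigl(\|\Ab_{j-1}\|_{C^k}+C_k\eta_j^{-k}\bigr).
\]
Since $|\log\eta_j|=\mathcal O(L_j^{3/4})$, the series $\sum_je^{-L_j/2}\eta_j^{-k}$ converges, and its sum tends to zero as $\tau_1\to\infty$. So the $\Ab_j$ are bounded in $C^{k_0+1}$ by a constant $C_0$ independent of $\tau_1$, and the construction can be continued indefinitely. The sequence converges in $C^\infty$. Its limit $\Ab$ is as close to $\Ab_0$ as we wish, and
\[
\|\Ab-\Ab_j\|_\infty\le Ce^{-8L_j}.
\]

Let $1/h$ be an integer in $[\tau_j,\tau_j^2]$. Proposition~\ref{prop:weight} gives a weight $\varphi$ with $\|e^\varphi D[\Ab_j]^{-1}e^{-\varphi}\|\le e^{2L_j}$. By Proposition~\ref{prop:osc},
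\[
\osc\varphi\le CL_j^8h^{-2/3}\le Ch^{-2/3}|\log h|^{32}.
\]
The difference $D[\Ab]-D[\Ab_j]$ is a multiplication operator. It commutes with $e^\varphi$, and its norm is at most $Ch^{-1}e^{-8L_j}$. A Neumann series shows that $D[\Ab]$ is invertible, with $\|e^\varphi D[\Ab]^{-1}e^{-\varphi}\|\le2e^{2L_j}$. Removing the weight, we get
\[
\|\cD^{-1}\|=\|D[\Ab]^{-1}\|\le2\exp(2L_j+\osc\varphi).
\]
Every element of $H_0^1(\Omega,S)$ extends by zero to a spinor on $X$. Hence $\lambda^D(h,\Ab,\Omega)\ge h^2\|\cD^{-1}\|^{-2}$, which is~\eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The potentials for which $B\wedge B$ does not vanish identically form an open dense set $\mathcal U$. Theorem~\ref{thm:upper} applies to each of them. The first statement follows by intersecting $\mathcal U$ with the dense set of Theorem~\ref{thm:lower}.

For the second statement, let $\mathcal U_m$ be the set of potentials for which
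\[
\lambda^D(1/k,\Ab,\Omega)>\exp(-k^{2/3}\log^{33}k)\qquad\text{for some integer }k\ge m .
\]
This set is open, since the eigenvalue depends continuously on $\Ab$. It is dense by Theorem~\ref{thm:lower}. By Baire's theorem, $\mathcal U\cap\bigcap_m\mathcal U_m$ is a dense $G_\delta$ set, and on it the lower limit equals $2/3$.
\end{proof}

\end{document}
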